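\documentclass[11pt]{article}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact limits in a problem of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $f^{(r)}(n;s,k)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges span more than $s$ vertices, and let $\pi(r,t,k)=\lim_{n\to\infty}n^{-t}f^{(r)}(n;k(r-t)+t,k)$. Letzter and Sgueglia found this limit for even $k$ and large $r$. We find it for all $k\ge2$ and all $r>t\ge2$ with $(r,t)\ne(3,2)$.

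For $(r,t)=(3,2)$, the original setting of Brown, Erd\H{o}s and S\'os, the value was open for every even $k\ge8$. We prove that it is $3/16$ whenever such a $k$ is not a multiple of $3$. The case $k=8$ confirms a conjecture of Pikhurko and Sun. For multiples of $6$ we find the value up to an error of $O(k^{-1/4})$.
\end{abstract}

\section{Introduction}

Let $f^{(r)}(n;s,k)$ denote the largest number of edges in an $r$-uniform hypergraph (or \emph{$r$-graph}) on $n$ vertices in which any $k$ edges span more than $s$ vertices. Brown, Erd\H{o}s and S\'os \cite{BES} introduced this function and showed that it has order $n^t$ when $s=k(r-t)+t$. They conjectured that a leading coefficient exists when $(r,t)=(3,2)$, and Shangguan and Tamo \cite{ST} raised the general question.

\begin{conjecture}\label{conj}
For all $r>t\ge2$ and $k\ge2$, the limit
\[
\pi(r,t,k):=\lim_{n\to\infty}n^{-t}f^{(r)}(n;k(r-t)+t,k)
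\]
exists.
\end{conjecture}

We first review the case $t=2$. Here the conjecture was proved by Delcourt and Postle \cite{DP} for $r=3$ and by Shangguan \cite{S} for $r\ge4$. The values for $k\le7$ were found in \cite{BES,R,G,ST,GJKKLP,GKLPS}. They include
\[
\pi(3,2,2)=\tfrac16,\qquad \pi(3,2,4)=\tfrac7{36},\qquad \pi(3,2,6)=\tfrac{61}{330}.
\]
Pikhurko and Sun \cite{PS} settled $k=8$ for $r\ge4$. They also proved that $\pi(3,2,8)\ge3/16$ and conjectured equality. Wang and Zeng \cite{WZ} settled even $k\ge4$ for $r\ge2+\sqrt{3k/2-4}$. Recently Chao, Huang and Liu \cite{CHL} determined all remaining values of $\pi(r,2,k)$, except those with $r=3$ and $k\ge8$ even. In the first open case, Bodn\'ar, Pikhurko, Sun, Wang and Zeng \cite{BPSWZ} gave a computer-assisted proof that $\pi(3,2,8)\le5053/26544=0.19036\ldots$.

For general $t$, the limit was found for $k=2$ by R\"odl \cite{R}, and for $k\in\{3,4\}$ by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{GJKKLP}. Letzter and Sgueglia \cite{LS} showed that it exists for $k\in\{5,7\}$, and that it equals $\frac1{t!}\binom rt^{-1}$ when $k$ is even and $r\ge t+(k^3\,t!)^{1/t}$.

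Our first theorem removes this lower bound on $r$ and also covers odd $k$.

\begin{theorem}\label{thm:general}
Let $k\ge2$ and $r>t\ge2$, with $(r,t)\ne(3,2)$. Then $\pi(r,t,k)$ exists, and
\[
\pi(r,t,k)=
\begin{cases}
\frac1{t!}\binom rt^{-1}&\text{if $k$ is even,}\\[1mm]
\frac1{t!}\left(\binom rt-\frac12\right)^{-1}&\text{if $k$ is odd.}
\end{cases}
\]
\end{theorem}

Together with \cite{DP}, this proves Conjecture~\ref{conj} in full. Our main result concerns the excluded pair. It gives the exact value for two thirds of the even integers, and in particular proves the conjecture of Pikhurko and Sun.

\begin{theorem}\label{thm:316}
For every even $k\ge8$ we have $\pi(3,2,k)\le3/16$, with equality if $3\nmid k$.
\end{theorem}

Only the multiples of $6$ remain. For these we obtain the value asymptotically in $k$.

\begin{theorem}\label{thm:six}
If $k\equiv6\pmod{12}$, then $\frac2{11}\le\pi(3,2,k)\le\frac2{11}+O(k^{-1/4})$. If $12\mid k$, then $\frac16\le\pi(3,2,k)\le\frac16+O(k^{-1/4})$.
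\end{theorem}

\begin{remark}
The case $t=2$ of Theorem~\ref{thm:general} is due to Chao, Huang and Liu \cite{CHL} and their predecessors. We know their preprint only through the account in \cite{BPSWZ}, which discusses $t=2$, and we claim no priority for any further statement that it contains. By that account, it leaves $\pi(3,2,k)$ undetermined for even $k\ge8$. Our proofs do not use it.
\end{remark}

\paragraph{Organisation.}
Section~\ref{sec:prelim} proves all the lower bounds and two lemmas needed for the upper bounds. Theorems~\ref{thm:general}, \ref{thm:316} and~\ref{thm:six} are proved in Sections~\ref{sec:general}, \ref{sec:316} and~\ref{sec:six}. Section~\ref{sec:conc} discusses what remains open.

\paragraph{Notation.}
We identify hypergraphs with their edge sets, so \emph{disjoint} means edge-disjoint. For a non-empty set $S$ of edges, let $V(S)$ be their union and put
\[
d(S):=|S|(r-t)+t-|V(S)|.
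\]
We call $S$ a \emph{configuration} if $d(S)\ge0$. If it has $\ell$ edges it is an \emph{$\ell$-configuration}, and if also $d(S)\ge1$ it is an \emph{$\ell^-$-configuration}. Hypergraphs without these are \emph{$\ell$-free} and \emph{$\ell^-$-free}, respectively. A hypergraph is \emph{clean} if it is $k$-free and $\ell^-$-free for all $\ell\le k$.

We say that $S$ \emph{spans} a $t$-set $T$ if $T\subseteq V(S)$, and \emph{covers} $T$ if some edge of $S$ contains $T$. A set of edges $Q$ is \emph{attached} to $S$ if it is disjoint from $S$ and $|V(Q)\cap V(S)|\ge t$. For disjoint $S$ and $Q$,
\begin{equation}\label{eq:d}
d(S\cup Q)=d(S)+d(Q)+|V(S)\cap V(Q)|-t.
\end{equation}
In particular, the union of two attached configurations is a configuration. We write $S+e$ for $S\cup\{e\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lower bounds}

A \emph{supporting $t$-graph} of $\cF$ is a $t$-graph on $V(\cF)$ containing every $t$-set covered by $\cF$. We use the following packing theorem.

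\begin{theorem}[{\cite[Theorem 3.1]{GJKKLP}}]\label{thm:pack}
Let $k\ge2$ and $r>t\ge2$. Let $\cF$ be a non-empty clean $r$-graph with a supporting $t$-graph $J$. If no configuration in $\cF$ with at most $k/2$ edges spans a non-edge of $J$, then
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n^{-t}f^{(r)}(n;k(r-t)+t,k)\ge\frac{|\cF|}{t!\,|J|}.
\end{equation}
\end{theorem}

We show that the size condition can be replaced by a divisibility condition. The proof iterates the idea of placing the non-edges of many copies of $\cF$ in one sparse set; compare \cite{GJKKLP,BPSWZ}.

\begin{proposition}\label{prop:lower}
Let $g$ be a positive integer not dividing $k$, and let $\cF$ be a non-empty clean $r$-graph with a supporting $t$-graph $J$. If every configuration in $\cF$ spanning a non-edge of $J$ has size divisible by $g$, then \eqref{eq:lower} holds.
\end{proposition}

\begin{proof}
Call a clean $r$-graph with a supporting $t$-graph \emph{$\gamma$-good} if every configuration with at most $k$ edges that spans a non-edge has size at least $\gamma$ and divisible by $g$. The given pair is $1$-good. From any $\gamma$-good pair $(\cF,J)$ and any $\eps\in(0,1)$, we construct a $2\gamma$-good pair $(\cF',J')$ with $|J'|/|\cF'|\le|J|/|\cF|+\eps$. The proposition follows by doing this $k$ times, applying Theorem~\ref{thm:pack}, and letting $\eps\to0$.

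Let $v:=|V(\cF)|$, let $N$ be the set of non-edges of $J$, and let $\nu:=|N|$. We may assume that $\nu\ge1$. Put $D:=2/\eps$, choose $\rho>0$ small, and then choose $n$ large. Let $\cR$ contain each $t$-subset of $[n]$ with probability $\rho$, and mark each injection $\psi\colon V(\cF)\to[n]$ with probability $\sigma:=D\rho^{1-\nu}n^{t-v}$, all independently. We \emph{select} $\psi$ if it is marked and $\psi(N)\subseteq\cR$. The expected number of selected injections is $(1-o(1))D\rho n^t$.

Write $V_\psi$ for the image of $\psi$, and call $\psi,\psi'$ \emph{adjacent} if $\psi(N)$ and $\psi'(N)$ have a common $t$-set. Let $I$ be a set of $\ell$ injections, where $2\le\ell\le k$, and put $u(I):=|\bigcup_{\psi\in I}V_\psi|$. We say that $I$ has
\begin{itemize}
\item \emph{type 1} if $u(I)<\ell(v-t)+t$;
\item \emph{type 2} if $u(I)=\ell(v-t)+t$, no subset of $I$ has type 1, and $I$ is disconnected under adjacency.
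\end{itemize}
The expected number of selected sets of type 1 is $O(n^{t-1})$. If $I$ has type 2, order each of its connected parts so that every injection but the first is adjacent to an earlier one. As no subset has type 1, each such image meets the union of the earlier images of its part in exactly $t$ vertices. Hence $|\bigcup_{\psi\in I}\psi(N)|\ge\ell(\nu-1)+2$. So the expected number of selected sets of type 2 is at most
\[
\sum_{\ell=2}^kCn^{\ell(v-t)+t}\sigma^\ell\rho^{\ell(\nu-1)+2}\le kCD^k\rho^2n^t,
\]
where $C$ depends only on $v$ and $k$.

Discard one injection from each selected set of either type, and let $M$ be the number left. Then $M-|\cR|/\eps$ has positive expectation, so we can fix an outcome with $|\cR|<\eps M$. Taking unions over the remaining injections, put $\cF':=\bigcup\psi(\cF)$ and $J':=\bigcup\binom{V_\psi}t$. Two images share at most $t$ vertices, so $|\cF'|=M|\cF|$. Also $|J'|\le M|J|+|\cR|\le M(|J|+\eps)$.

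It remains to check that $(\cF',J')$ is $2\gamma$-good. Let $S\subseteq\cF'$ with $1\le|S|\le k$, put $S_\psi:=S\cap\psi(\cF)$, and let $I:=\{\psi:S_\psi\ne\emptyset\}$. If $|I|=1$, then $S$ lies in a clean hypergraph and spans no non-edge of $J'$. Suppose that $|I|\ge2$. Comparing the contributions of each vertex gives
\[
\sum_{\psi\in I}|V(S_\psi)|-|V(S)|\le\sum_{\psi\in I}|V_\psi|-u(I)\le t(|I|-1).
\]
Hence $d(S)\le\sum_{\psi\in I}d(S_\psi)\le0$. If $d(S)=0$, then equality holds throughout. In that case each $S_\psi$ is a configuration, $I$ is connected, and $V(S_\psi)$ contains $V_\psi\cap V_{\psi'}$ for every other $\psi'\in I$. Thus each $S_\psi$ spans a member of $\psi(N)$. So $|S|$ is at least $2\gamma$ and divisible by $g$, and in particular $|S|\ne k$.
\end{proof}

\begin{corollary}\label{cor:lower}
The lower bounds in Theorems~\ref{thm:general}, \ref{thm:316} and~\ref{thm:six} hold.
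\end{corollary}

\begin{proof}
Theorem~\ref{thm:pack} applied to a single edge gives $\frac1{t!}\binom rt^{-1}$ for every $k$. For the other bounds, apply Proposition~\ref{prop:lower} with $g=|\cF|$ to the following pairs.
\begin{itemize}
\item For odd $k$, take two edges sharing exactly $t$ vertices, and the $2\binom rt-1$ sets that they cover.
\item For $k>3$ with $3\nmid k$, take $\cF=\{abx,aby,xyz\}$ and the $8$ pairs that it covers.
\item For $k>4$ with $4\nmid k$, take $\cF=\{abx,aby,a'b'x,a'b'y\}$, and let $J$ consist of $xy$ and the $10$ covered pairs.
\end{itemize}
In each case $\cF$ is clean, and the only configuration spanning a non-edge is $\cF$ itself.
\end{proof}

\subsection{Two useful lemmas}

Call a configuration $S$ \emph{$g$-full} if $g$ divides $|S|$ and $S$ contains an $\ell$-configuration for every positive multiple $\ell\le|S|$ of $g$. The first lemma extends the cleaning lemma of Letzter and Sgueglia \cite{LS}, by the same pigeonhole argument.

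\begin{lemma}\label{lem:clean}
From any $k$-free $r$-graph on $n$ vertices one can delete $O(n^{t-1})$ edges so that, for every divisor $g$ of $k$, every remaining $g$-full configuration $S$ has $d(S)=0$.
\end{lemma}

\begin{proof}
Fix $\ell<k$ and write $k=a\ell+s$ with $0\le s<\ell$. Call an $\ell^-$-configuration \emph{bad} if $s=0$ or it contains an $s$-configuration. Take a maximal disjoint family of bad $\ell^-$-configurations. Assign to each member a set of $t-1$ of its vertices, chosen inside one of its $s$-configurations if $s>0$.

Suppose that $a+1$ members receive the same set. By \eqref{eq:d}, the union of $a$ of them has $d\ge1$. Adding the $s$-configuration of the last one, if $s>0$, gives a $k$-configuration, which is impossible. So the family has at most $a\binom n{t-1}$ members. Delete all their edges, for every $\ell<k$.

If $g\mid k$, then a $g$-full configuration has fewer than $k$ edges, and it is bad if $d\ge1$. No bad configuration remains.
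\end{proof}

\begin{lemma}\label{lem:forest}
Let $P_1,\dots,P_s$ be disjoint configurations and let $W_i\subseteq\binom{V(P_i)}t$. Join $i$ and $j$ when $W_i\cap W_j\ne\emptyset$. Then $\bigcup_{i\in I}P_i$ is a configuration for every connected set $I$. If all these unions have $d=0$, then $|\bigcup_iW_i|\ge\sum_i(|W_i|-1)$.
\end{lemma}

\begin{proof}
Order $I$ so that every index but the first is joined to an earlier one, and apply \eqref{eq:d}. If all the unions have $d=0$, then each later $P_i$ shares exactly $t$ vertices with the union of its predecessors, so at most one member of $W_i$ has already appeared. Now sum over the maximal connected sets.
\end{proof}

For triple systems we use the stronger reduction of Delcourt and Postle.

\begin{theorem}[{\cite{DP}; see also \cite[Lemma 5]{S}}]\label{thm:DP}
Let $(r,t)=(3,2)$ and $k\ge3$, and let $c(n)$ be the largest size of a clean $3$-graph on $n$ vertices. Then $\pi(3,2,k)$ exists and equals $\limsup_{n\to\infty}c(n)/n^2$.
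\end{theorem}

\section{Proof of Theorem~\ref{thm:general} (the case $(r,t)\ne(3,2)$)}\label{sec:general}

Put $q:=\binom rt$ and $b_i:=\binom{i(r-t)+t}t$. Counting $t$-sets in the union of two edges that share $t$ vertices, as in \cite{LS}, gives
\[
b_2\ge2q-1+(r-t)^2\binom t2\ge2q+2,
\]
where we used $(r,t)\ne(3,2)$. The sequence $(b_i)$ is convex and $b_1=q$, so
\begin{equation}\label{eq:b}
b_i-i\ge qi\qquad\text{for all }i\ge2.
\end{equation}

A \emph{chain} is a set of edges that can be ordered so that every edge but the first is attached to the set of earlier edges. Chains are $1$-full. Let $m(\cG)$ be the largest size of a chain in $\cG$, and let $J(\cG)$ consist of the $t$-sets spanned by chains with at most $\lfloor m(\cG)/2\rfloor+1$ edges. Then $J(\cG')\subseteq J(\cG)$ whenever $\cG'\subseteq\cG$.

As in \cite{LS}, we delete edges while removing at least $q$ members of $J$ per edge. To find the edges, we keep half of a longest chain in reserve. It fills the gaps in size that appear when other chains are attached.

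\begin{claim}\label{cl:peel}
Suppose that every $1$-full configuration in $\cG$ has $d=0$, and that $m:=m(\cG)\ge3$. Then some non-empty $S\subseteq\cG$ satisfies $|J(\cG)|-|J(\cG\setminus S)|\ge q|S|$.
\end{claim}

\begin{proof}
Let $e_1,\dots,e_m$ be a chain in its defining order. Put $h:=\lceil m/2\rceil$ and $j:=\lfloor m/2\rfloor+1$, so that $2\le h\le j$. Let $P_0:=\{e_1,\dots,e_h\}$ and $R:=\{e_{h+1},\dots,e_m\}$, so that $|R|=j-1$. We use the following observation.

\begin{quote}
$(*)$ Let $S\supseteq P_0$ be a configuration disjoint from $R$ such that $S\cup R$ is $1$-full. Let $Q$ be a chain with at most $j$ edges attached to $S$. Then $S\cup Q\cup R$ is $1$-full, and $d(S\cup Q\cup\{e_1,\dots,e_a\})=0$ for $h\le a\le m$.
\end{quote}
Indeed, $S\cup Q$ is a configuration with at most $|S\cup R|+1$ edges, and adding the edges of $R\setminus Q$ in order never decreases $d$. So configurations of all the missing sizes appear. Thus $S\cup Q\cup R$ is $1$-full and has $d=0$, which forces $d=0$ at every step.

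Start with $S_0:=P_0$. As long as possible, let $P_i$ be a largest chain with $2\le|P_i|\le j$ that is attached to $S_{i-1}$ and disjoint from $R$, and put $S_i:=S_{i-1}\cup P_i$. Let $S$ be the final set. By $(*)$ and induction, each $S_i\cup R$ is $1$-full. By \eqref{eq:d}, the set $T_i:=V(P_i)\cap V(S_{i-1}\cup R)$ therefore has exactly $t$ elements. Hence
\[
W_0:=\binom{V(P_0)}t\qquad\text{and}\qquad W_i:=\binom{V(P_i)}t\setminus\{T_i\}\quad(i\ge1)
\]
are pairwise disjoint subsets of $J(\cG)$.

Suppose that $T\in W_i\cap J(\cG\setminus S)$. We claim that $T$ lies in an edge $f\notin S$. Let $Q\subseteq\cG\setminus S$ be a chain with at most $j$ edges that spans $T$. If $Q\cap R=\emptyset$, then $|Q|=1$, because the process has stopped. Otherwise let $e_a$ be the first edge of $R$ in $Q$. By $(*)$ and \eqref{eq:d}, the chain $Q$ shares exactly $t$ vertices with the configuration $S\cup\{e_1,\dots,e_{a-1}\}$. These include $T$ and at least $t$ vertices of $e_a$, so $T\subseteq e_a$. This proves the claim about $T$.

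At most $m-|P_i|$ edges are attached to $P_i$, since together with $P_i$ they form a chain. Each of them contains just one $t$-subset of $V(P_i)$. Moreover, if $i\ge1$ and $|P_i|<j$, then no $T$ as above exists: we would have $f\notin R$ because $T\ne T_i$, so $P_i+f$ would have been a larger choice. Thus
\[
|W_i\setminus J(\cG\setminus S)|\ge
\begin{cases}
b_h-(m-h)&\text{if }i=0,\\
b_j-1-(m-j)&\text{if }i\ge1\text{ and }|P_i|=j,\\
b_{|P_i|}-1&\text{otherwise.}
\end{cases}
\]
Each bound is at least $b_{|P_i|}-|P_i|$, which is at least $q|P_i|$ by \eqref{eq:b}. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $c:=q$ if $k$ is even and $c:=q-1/2$ if $k$ is odd. By Corollary~\ref{cor:lower}, and since $|J(\cG)|\le\binom nt$, it suffices to show that $|J(\cG)|\ge c|\cG|$ for every $\cG$ satisfying the conclusion of Lemma~\ref{lem:clean}. By Claim~\ref{cl:peel} and induction, we may assume that $m(\cG)\le2$.

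Then $\cG$ splits into single edges and $2$-configurations, with no edge attached to any part. These parts cover $q$ and $2q-1$ sets of size $t$, respectively, and no set is covered by two parts. This settles odd $k$.

For even $k$, apply Lemma~\ref{lem:forest} to the $2$-configurations, using all the $t$-sets that they span. Connected unions are $2$-full, so they have $d=0$. We obtain at least $b_2-1\ge2q$ members of $J(\cG)$ per $2$-configuration. None of them lies in one of the single edges, and each single edge contributes $q$ more.
\end{proof}

\section{Proof of Theorem~\ref{thm:316} (triple systems with $k$ even)}\label{sec:316}

From now on $(r,t)=(3,2)$. Let $J_i(\cG)$ be the set of pairs spanned by configurations in $\cG$ with at most $i$ edges. By Corollary~\ref{cor:lower} and Theorem~\ref{thm:DP}, Theorem~\ref{thm:316} follows from the next proposition.

\begin{proposition}\label{prop:316}
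If $k\ge8$ is even and $\cG$ is a clean $3$-graph, then $3|J_4(\cG)|\ge8|\cG|$.
\end{proposition}

Throughout this section, $\cG$ is a counterexample with as few edges as possible. Call a pair \emph{private} to $Z\subseteq\cG$ if it lies in $J_4(\cG)\setminus J_4(\cG\setminus Z)$. By minimality,
\begin{equation}\label{eq:min}
\text{every non-empty $Z\subseteq\cG$ has fewer than $\tfrac83|Z|$ private pairs.}
\end{equation}
We first use \eqref{eq:min} to exclude small configurations that can be extended in two independent ways. We then distribute weight from pairs to edges, with the help of Hall's theorem. Weighting pairs, and adjusting sizes by removable pairs of edges, are ideas from \cite{GJKKLP,GKLPS,PS,WZ}.

\subsection{Basic structure}

We use the next claim often, sometimes without mention.

\begin{claim}\label{cl:meet}
Let $A,A'\subseteq\cG$ be configurations that span a common pair, with $|A\cup A'|\le k$. Then $A\cup A'$ is a configuration. If $A$ and $A'$ are disjoint, they share exactly two vertices. Otherwise $A\cap A'$ is a configuration with vertex set $V(A)\cap V(A')$.
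\end{claim}

\begin{proof}
Any $\ell\in[k]$ edges span at least $\ell+2$ vertices. Applying this to $A\cup A'$ gives $|V(A)\cap V(A')|\le|A\cap A'|+2$. The reverse inequality follows from the common pair if $A\cap A'=\emptyset$, and from $|V(A\cap A')|\ge|A\cap A'|+2$ otherwise. So equality holds throughout.
\end{proof}

A \emph{diamond} is a $2$-configuration $\{abx,aby\}$, and its \emph{base} is $xy$. A configuration is \emph{big} if it has three or four edges. A set of edges is \emph{tight} if it is connected under the relation of sharing two vertices, and a \emph{component} is a maximal tight set. Different components cover different pairs.

Order a tight set $C$ so that every edge but the first shares a pair with an earlier edge. Initial segments are configurations, so $|C|<k$ and every edge after the first adds exactly one vertex. Such an edge covers two new pairs. It also forms a diamond with an earlier edge. The base of this diamond contains the new vertex, and no later edge of $C$ covers it. Hence
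\begin{equation}\label{eq:tight}
|J_1(C)|=2|C|+1,\qquad|J_2(C)\setminus J_1(C)|\ge|C|-1,\qquad|J_2(C)|\ge3|C|.
\end{equation}

A \emph{cluster} is a set of fewer than $k$ edges obtained from a big configuration by successively adding attached configurations with at most four edges. Put $w(S):=3|J_4(S)|-8|S|$.

\begin{claim}\label{cl:weight}
Every cluster $S$ has $w(S)\ge4$. If the last configuration added is a single edge, then $w(S)\ge5$. If $S$ is big, or the last configuration added is big, then $w(S)\ge6$.
\end{claim}

\begin{proof}
Let the \emph{value} $v_S(T)$ of a pair $T$ be the number of $i\in\{2,3,4\}$ with $T\in J_i(S)$. Put $\phi(S):=\sum_Tv_S(T)-8|S|$, so that $\phi(S)\le w(S)$.

An edge has $\phi=1$ and a diamond has $\phi=2$. A big configuration $P$ has $|J_2(P)|\ge3|P|-1$. If $P$ consists of at most two maximal tight subsets, this follows from \eqref{eq:tight} and Claim~\ref{cl:meet}; otherwise $P$ already covers at least $2|P|+3$ pairs. Hence $\phi(P)\ge8+10+10-24=4$ if $|P|=3$, and $\phi(P)\ge11+11+15-32=5$ if $|P|=4$.

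Consider a step that adds $Q$ to $S$, and let $T$ be the pair $V(S)\cap V(Q)$. Then
\begin{equation}\label{eq:step}
\phi(S\cup Q)-\phi(S)\ge\phi(Q)-v_S(T)+c,
\end{equation}
where $c$ is the total new value of the pairs between $V(S)\setminus T$ and $V(Q)\setminus T$. The right-hand side is positive if $Q$ is big or $v_S(T)<|Q|$. If $v_S(T)>|Q|$, then $T$ is spanned by a configuration $X\subseteq S$ with $|X|+|Q|\le4$. The configuration $X\cup Q$ gives
\[
c\ge|X||Q|(5-|X|-|Q|)\ge3,
\]
so the right-hand side is again positive. In the remaining case $v_S(T)=|Q|\le2$, it is non-negative. Thus $\phi$ never decreases, and $w(S)\ge4$ for every cluster.

If a step leaves $\phi$ unchanged, then $v_S(T)=|Q|\le2$ and \eqref{eq:step} is an equality. So the pairs in $V(Q)$ get value $3$ and all other values are unchanged. Now suppose that a cluster has $\phi=4$. It started from a $3$-configuration and every step left $\phi$ unchanged, so no pair ever had value $1$. Hence no step added a single edge. This gives the second statement.

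Finally, a big configuration has $w\in\{6,13\}$, and $w(S\cup Q)\ge w(S)+w(Q)-3$. This gives the third statement.
\end{proof}

\subsection{Excluding two independent extensions}

Let $S$ be a configuration. A \emph{hook} of $S$ is a set $H\subseteq\cG\setminus S$ that is either
\begin{itemize}
\item a single edge attached to $S$, or
\item a tight set of three edges containing a diamond attached to $S$.
\end{itemize}
A \emph{tail} of $S$ is a set $B\subseteq\cG\setminus S$ of two edges that is either
\begin{itemize}
\item a diamond attached to $S$, or
\item of the form $\{h,h'\}$, where $h=T\cup\{x\}$ for a pair $T\subseteq V(S)$, and $h'$ contains a pair $xy$ with $y\in V(S)$.
\end{itemize}
A hook or tail of $S$ is also one of any larger configuration that contains $S$ and is disjoint from it. Suppose that $S$ has a hook $H$ and a tail $B$ that are disjoint, and put $N:=|S\cup H\cup B|$. By optionally omitting $B$, and optionally omitting one edge of $H$, we see that
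\begin{equation}\label{eq:four}
S\cup H\cup B\text{ contains configurations of sizes }N-3,\ N-2,\ N-1\text{ and }N.
\end{equation}

\begin{claim}\label{cl:key}
No big configuration in $\cG$ has a hook and a tail that are disjoint.
\end{claim}

\begin{proof}
A \emph{frame} is a triple $(S,H,B)$ consisting of a cluster $S$ and a disjoint hook and tail of $S$, whose \emph{size} $|S\cup H\cup B|$ is less than $k$. A counterexample to the claim has $N-3\le6<k$, so it is a frame by \eqref{eq:four}. In a frame, the \emph{port} of $H$ is the pair $V(H)\cap V(S)$. The port of $B$ is $V(B)\cap V(S)$ if $B$ is a diamond, and $h\cap V(S)$ otherwise.

Suppose that a configuration $Q$ with at most four edges is attached to $S$ and disjoint from $H\cup B$. By \eqref{eq:four} and $k$-freeness, $(S\cup Q,H,B)$ is again a frame. We call it an \emph{extension}. A frame with no extension is \emph{closed}. Closed frames have the following property.

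\begin{quote}
$(\dagger)$ If a configuration $Q\subseteq\cG\setminus S$ with at most four edges spans a pair $T\subseteq V(S)$, then $Q$ meets some $X\in\{H,B\}$ whose port is $T$.
\end{quote}
To prove this, note that $|S|\le k-4$. So $S\cup Q$ is a configuration with fewer than $k$ edges, and $V(S)\cap V(Q)=T$. As the frame is closed, $Q$ meets some $X\in\{H,B\}$. If $X$ is tight, the edges of $X\setminus Q$ can be attached one at a time, so $|S\cup Q\cup X|<k$. The configuration $Q\cup X$ then shares only two vertices with $S$, so $T$ is the port of $X$. Otherwise $X=\{h,h'\}$ is a tail of the second kind. If $h\in Q$, then $T$ is its port. If $h\notin Q$, then $h'\in Q$, so $h\subseteq V(S\cup Q)$. This gives $d(S\cup Q+h)\ge1$, although $\cG$ is clean. So $(\dagger)$ holds.

Among the frames that have a big cluster or are extensions of other frames, choose one of largest size, say $(S,H,B)$. Then \emph{every} frame of this size is closed. If $S$ is not big, write $S=S^-\cup Q$, where our frame is the extension of $(S^-,H,B)$ by $Q$. In each of three cases we find a set $Z$ with $p$ private pairs such that $3p-8|Z|\ge0$, contradicting \eqref{eq:min}.

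\paragraph{Case 1. $S$ or $Q$ is big.}
Take $Z:=S$. By $(\dagger)$, every pair in $J_4(S)$ other than the two ports is private. By Claim~\ref{cl:weight}, $3p-8|Z|\ge w(S)-6\ge0$.

\paragraph{Case 2. $Q$ is a diamond.}
Then $(S^-\cup B,H,Q)$ is a frame of the same size, so it is closed too. Take $Z:=S\cup B$. Applying $(\dagger)$ to both frames shows that every pair in $J_4(S)\cup J_2(B)$ other than the port of $H$ is private. The tail $B$ has two vertices outside $V(S)$, and for either kind of tail, five pairs of $J_2(B)$ contain one of them. Hence $3p-8|Z|\ge w(S)+15-16-3\ge0$.

\paragraph{Case 3. $Q$ is a single edge.}
Now $(S^-\cup H,Q,B)$ is a frame of the same size, so it is closed. Take $Z:=S\cup H$. As before, every pair in $J_4(S)\cup\binom{V(H)}2$ other than the port of $B$ is private. The hook contributes either one edge and two new pairs, or three edges and nine new pairs. Since $w(S)\ge5$, we get $3p-8|Z|\ge w(S)-2-3\ge0$.
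\end{proof}

\subsection{A matching argument}

A \emph{kernel} is either a diamond together with an edge covering its base, or a union of two disjoint diamonds with the same base. Thus it has the form
\[
\{abx,aby,xyz\}\qquad\text{or}\qquad\{abx,aby,zz'x,zz'y\}.
\]
Fix such a labelling of each kernel, and call $az$ and $bz$ its \emph{marked pairs}. The configurations properly contained in a kernel are its edges and its one or two diamonds, and none of them spans a marked pair.

A \emph{unit} is a triple $(M,P,B)$, where $M$ is a kernel, $P\supseteq M$ is big, $B$ is a tail of $P$, and $(P\cup B)\setminus M$ spans neither marked pair of $M$. In a unit,
\begin{equation}\label{eq:kernel}
\text{every configuration in $P\cup B$ that spans a marked pair of $M$ contains $M$.}
\end{equation}
Indeed, such a configuration meets $M$, and by Claim~\ref{cl:meet} its intersection with $M$ is a configuration spanning that pair.

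\begin{claim}\label{cl:hall}
Given a family of units with distinct kernels, one can choose a marked pair for each unit so that the chosen pairs are distinct.
\end{claim}

\begin{proof}
Otherwise, by Hall's theorem, there is a minimal subfamily with fewer marked pairs than units. By minimality, each of these pairs is marked by at least two of its units. By counting, some pair is marked by at least three.

We seek a sequence of units $(M_i,P_i,B_i)$, $i\in[\ell]$, with the following properties. Consecutive units are distinct, units $i$ and $i+1$ share a marked pair $T_i$, consecutive pairs $T_i$ are distinct, and
\begin{equation}\label{eq:window}
s:=\sum_{i=1}^\ell|P_i|\text{ is even and satisfies }s\le k\le s+2\ell.
\end{equation}
If $k=8$, take two units with a common marked pair and the same value of $|P|$.

Let $k\ge10$. Every unit has two marked pairs and every pair is marked at least twice, so there is an infinite sequence with the properties other than \eqref{eq:window}. If all its $P_i$ have four edges, take the first $\lfloor k/4\rfloor$ terms. Otherwise we may assume that $|P_1|=3$. Let $j$ be largest such that $s':=|P_1|+\dots+|P_j|\le k$, so that $s'\ge k-3$.
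\begin{itemize}
\item If $s'$ is even, take terms $1,\dots,j$.
\item If $s'$ is odd and $|P_{j+1}|=4$, take terms $2,\dots,j+1$. Their sum is $k-2$ or $k$.
\item If $s'$ is odd and $|P_{j+1}|=3$, then $s'=k-1$. Take terms $2,\dots,j$. Their sum is $k-4\ge6$, so there are at least two of them.
\end{itemize}
In each case \eqref{eq:window} holds.

By \eqref{eq:window} we can choose $A_i\in\{P_i,P_i\cup B_i\}$ with $\sum_i|A_i|=k$. We show that these configurations are pairwise disjoint. Their union is then a $k$-configuration, a contradiction.

If $A_i$ met $A_{i+1}$, their intersection would be a configuration spanning $T_i$. By \eqref{eq:kernel} it would contain both $M_i$ and $M_{i+1}$. Applying \eqref{eq:kernel} again shows that each of these kernels contains the other, although they are distinct.

Now suppose that $A_i$ meets $A_j$, with $j-i\ge2$ as small as possible. The disjoint configurations $A_i\cup A_j$ and $A_{i+1}\cup\dots\cup A_{j-1}$ both span $T_i$ and $T_{j-1}$, so $T_i=T_{j-1}$. But then the disjoint configurations $A_{i+1}$ and $A_{i+2}\cup\dots\cup A_j$ both span the distinct pairs $T_i$ and $T_{i+1}$. This contradicts Claim~\ref{cl:meet}.
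\end{proof}

\subsection{Distributing the weight}

Distinct components $C,C'$ of $\cG$ are \emph{neighbours} if $J_2(C)\cap J_2(C')\ne\emptyset$. A \emph{block} is the union of a maximal family of components that is connected under this relation. A component is \emph{thick} if it has at least three edges. Note that if $|C|\ge2$, then every pair in $J_2(C)$ is spanned by a diamond of $C$. Also, a neighbour of $C$ consisting of one edge covers the base of a diamond of $C$.

\begin{claim}\label{cl:thick}
Let $C'$ be a neighbour of a thick component $C$.
\begin{enumerate}
\item[(i)] If $|C'|\ge2$, then $|C|=3$ and no edge outside $C'$ is attached to $C$.
\item[(ii)] The only neighbour of $C'$ is $C$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $D\subseteq C$ be a diamond spanning a pair of $J_2(C')$, and choose $e\in C\setminus D$ with $D+e$ tight. If $|C'|\ge2$, then a diamond of $C'$ is a tail of $D+e$. By Claim~\ref{cl:key}, no edge outside $C'$ is attached to $D+e$. This gives (i).

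For (ii), suppose that $C''\ne C$ is a neighbour of $C'$. Each of the following cases contradicts Claim~\ref{cl:key}.

If $C'$ is thick, then (i), with the roles of $C$ and $C'$ exchanged, gives $|C'|=3$ and $|C''|\ge2$. So $C'$ has the hook $D+e$ and a tail in $C''$. If $|C'|\le2$ and $|C''|\ge2$, then $D\cup C'$ has the hook $\{e\}$ and a tail in $C''$.

Otherwise $C'=\{e',e''\}$ is a diamond and $C''=\{f\}$ covers its base. If $D$ spans this base, then $D+f$ has the hook $\{e\}$ and the tail $C'$. If not, we may assume that $e'$ is attached to $D$. Then $D+e'$ has the hook $\{e\}$ and the tail $\{e'',f\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:316}]
Call a pair \emph{heavy} if it is covered by $\cG$ or lies in $J_2(C)$ for a thick component $C$. Each pair in $J_2(\cG)$ lies in $J_2(K)$ for exactly one block $K$. Let it give $K$ weight $3$ if it is heavy, and weight $2$ otherwise. The \emph{balance} of $K$ is the weight it receives minus $8|K|$.

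For every block with balance $-a<0$, we construct at least $a$ units inside it, with distinct kernels. By Claim~\ref{cl:thick}(ii), a block containing a thick component consists of that component and its neighbours. So there are three cases.

\paragraph{Case 1. $K$ has a thick component $C$ with a neighbour of size at least two.}
We show that the balance is non-negative. By Claim~\ref{cl:thick}, $|C|=3$ and each neighbour has two or three edges. So each neighbour shares exactly two vertices with $C$, and the sets $J_2(C')$ of different neighbours are disjoint. By \eqref{eq:tight}, $C$ contributes at least $27-24=3$ to the balance.

A thick neighbour is the only neighbour, by Claim~\ref{cl:thick}(ii), and adds at least $24-24=0$. A diamond neighbour with an edge attached to $C$ is the only neighbour, by Claim~\ref{cl:thick}(i), and adds at least $12+2-16=-2$.

Otherwise every neighbour is a diamond whose base lies in $J_2(C)$, and adds $15-16=-1$. No two of them, say $C'$ and $C''$, are attached to the same diamond $D\subseteq C$, since $D\cup C'$ would have the hook $C\setminus D$ and the tail $C''$. As $C$ contains at most three diamonds, there are at most three neighbours.

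\paragraph{Case 2. $K$ consists of a thick component $C$ and single edges $f_1,\dots,f_a$, where $a\ge0$.}
Each $f_i$ covers the base of a diamond $D_i\subseteq C$. These bases are distinct and are not covered by $C$. By \eqref{eq:tight}, the balance is at least
\[
3\bigl(2|C|+1+\max\{a,|C|-1\}\bigr)+6a-8(|C|+a)\ge1-a.
\]
So assume that $a\ge2$. For each $i$ we find a unit with $M=P=D_i+f_i$.

If $C\setminus D_i$ contains a diamond, then, as $C$ is tight, it contains one attached to $D_i$. Take this as $B$. Otherwise fix $j\ne i$. Then $D_j$ has exactly one edge $h$ outside $D_i$, and we take $B:=\{h,f_j\}$. The marked pairs contain the vertex $z\in f_i\setminus V(D_i)$. By Claim~\ref{cl:meet}, $z\notin V(C)$. With the second choice of $B$, the edge $f_j$ meets $V(M+h)$ only in the base of $D_j$, so $z\notin f_j$. Thus $B$ spans no marked pair.

\paragraph{Case 3. Every component of $K$ is an edge or a diamond.}
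If $K$ has at most two components, it is an edge, a diamond, a diamond and an edge, or two diamonds. The balances are $1$, $1$, $0$ and $0$. So assume that there are at least three components.

For each pair of $J_2(K)$ that is not covered, choose one diamond with that base and call it a \emph{leader}. A single edge contributes $1$ to the balance, as does a leader together with its base. Every other diamond $X$ contributes $-1$, and we find a unit for it. Let $Y$ be the component covering the base of $X$ or, if there is none, the leader with that base. Let $Z$ be a third component that is a neighbour of $X$ or $Y$.
\begin{itemize}
\item If the base of $X$ is not covered, then $Z$ is a diamond. Take $M=P=X\cup Y$ and $B=Z$.
\item If $e'\in Y$ covers the base, and either $Y=\{e'\}$ or $Z$ is a neighbour of $X$, then $Z$ is again a diamond. Take $M=P=X+e'$ and $B=Z$.
\item Otherwise $Y=\{e',e''\}$, where $e'$ covers the base, and $Z$ is a neighbour of $Y$. Take $M=X+e'$. If $Z$ is a diamond, take $P=X\cup Y$ and $B=Z$. If $Z=\{f\}$, take $P=M$ and $B=\{e'',f\}$.
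\end{itemize}
In the first two cases $V(Z)\cap V(M)$ is a pair in $J_2(M)$, so it is not marked. In the third, $V(Y\cup Z)\cap V(X)$ is the base of $X$, so $Y\cup Z$ spans no marked pair. Hence these are units, and different diamonds $X$ give different kernels.

\medskip
No marked pair $T$ of a constructed unit $(M,P,B)$ is heavy. An edge covering $T$ would lie outside $P\cup B$ by \eqref{eq:kernel}, and so would be a hook of $P$, contrary to Claim~\ref{cl:key}. Suppose instead that $T\in J_2(C)$ for a thick component $C$. If $C$ meets $P\cup B$, then the unit comes from Case 2, where we saw that $T\not\subseteq V(C)$. Otherwise $C$ contains a hook of $P$ disjoint from $B$, again contrary to Claim~\ref{cl:key}.

By Claim~\ref{cl:hall}, choose distinct marked pairs for all the constructed units. Let each chosen pair give an extra weight $1$ to the block containing its unit. Now every block $K$ receives at least $8|K|$. Only pairs in $J_4(\cG)$ give weight, and each gives at most $3$. Hence $3|J_4(\cG)|\ge8|\cG|$, contradicting the choice of $\cG$.
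\end{proof}

\section{Proof of Theorem~\ref{thm:six} (triple systems with $6\mid k$)}\label{sec:six}

Put $(s,c):=(3,11/4)$ if $k\equiv6\pmod{12}$, and $(s,c):=(4,3)$ if $12\mid k$. Every integer in $[s]$ divides $k$. For $a>s$, an \emph{$a$-piece} is a union $A\cup Q$, where $A$ is an $a$-configuration and $Q$ is a configuration with at most $s$ edges attached to $A$.

\begin{claim}\label{cl:pieces}
If $a>s$ and $a(a+4)\le k$, then all $a$-pieces in a clean $3$-graph on $n$ vertices can be destroyed by deleting at most $8n^2/a$ edges.
\end{claim}

\begin{proof}
Fix $i\in[s]$, and take a maximal disjoint family of $a$-pieces $A_u\cup Q_u$ with $|Q_u|=i$. Let $x$ be the largest multiple of $i$ with $xa\le k$. Since $i\mid k$, we have $k=xa+yi$ for an integer $y$ with $0\le y<a\le x$.

Apply Lemma~\ref{lem:forest} to the sets $A_u$, using all the pairs that they span. A connected family of $x$ of them, together with $y$ of their sets $Q_u$, would form a $k$-configuration. So connected unions have fewer than $k$ edges, and hence have $d=0$. The family therefore has at most $\binom n2/\bigl(\binom{a+2}2-1\bigr)$ members, which contain at most $2n^2/a$ edges in total. Delete these edges for each $i$.
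\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
The lower bounds are in Corollary~\ref{cor:lower}. For the upper bounds, we may assume that $m:=\lfloor(k/2)^{1/4}\rfloor\ge8$. Take a clean $3$-graph on $n$ vertices. By Claim~\ref{cl:pieces}, deleting $O(n^2/m)$ edges leaves a $3$-graph $\cG$ with no $a$-piece for
\begin{equation}\label{eq:gaps}
a\in[m-3,m]\cup[m^2-m-3,m^2].
\end{equation}
By Theorem~\ref{thm:DP}, it suffices to prove that $c|\cG|\le\binom n2$.

As long as possible, remove from $\cG$ a largest piece $P_u=A_u\cup Q_u$ with $|A_u|\le m$, for $u=1,2,\dots$. Let $\cG'$ be what remains. By \eqref{eq:gaps} we have $|A_u|\le m-4$, so $|P_u|\le m$. The choice of $P_u$ then implies that
\begin{equation}\label{eq:later}
\text{no configuration with at most $s$ edges in $\cG\setminus(P_1\cup\dots\cup P_u)$ is attached to $P_u$.}
\end{equation}

Apply Lemma~\ref{lem:forest} to the sets $P_u$, with $W_u:=\binom{V(A_u)}2\cup\binom{V(Q_u)}2$. Suppose that some connected union has more than $m^2$ edges. Adding its pieces one at a time, we find a connected union $U$ with $m^2-m<|U|\le m^2$. Let $u$ be the largest index in it. By \eqref{eq:later}, $Q_u$ is attached to no other piece of this union. So $U\setminus Q_u$ is still a configuration, and $U$ is a piece excluded by \eqref{eq:gaps}.

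Thus every connected union has at most $m^2\le k$ edges, and has $d=0$. Since $\binom{i+2}2=3i+\binom{i-1}2$ and $|A_u|\ge4$, the lemma gives
\[
\Bigl|\bigcup_uW_u\Bigr|\ge\sum_u\left(\binom{|A_u|+2}2+\binom{|Q_u|+2}2-2\right)\ge3\sum_u|P_u|.
\]

Next partition $\cG'$ by repeatedly removing a largest configuration with at most $s$ edges. By \eqref{eq:later}, these parts span no pair of $\bigcup_uW_u$. Two attached parts have more than $s$ edges in total, by the choice of the earlier one. No third part is attached to either of them, since this would give an $a$-piece in $\cG'$ with $a\le2s\le m$. So the parts fall into groups of one or two, and parts in different groups span no common pair.

A single part with $i$ edges spans at least $3i$ pairs. Two attached parts with $i$ and $j$ edges account for
\[
3(i+j)+\binom{i-1}2+\binom{j-1}2-1
\]
pairs. This is at least $3(i+j)$ unless $i,j\le2$. In that case $i+j>s$ forces $s=3$ and $i=j=2$, and there are $11=4c$ pairs. Summing all these counts gives $c|\cG|\le\binom n2$.
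\end{proof}

\section{Conclusion}\label{sec:conc}

Together with earlier work, Theorems~\ref{thm:general} and~\ref{thm:316} determine $\pi(r,t,k)$ for all $r>t\ge2$ and $k\ge2$, except when $(r,t)=(3,2)$ and $k\ge12$ is a multiple of $6$. We have not found the exact value in those cases. The first of them is $k=12$, where our bounds are $1/6\le\pi(3,2,12)\le3/16$.

Theorems~\ref{thm:316} and~\ref{thm:six} show that, along even $k$, the sequence $\pi(3,2,k)$ has exactly three limit points: $3/16$, $2/11$ and $1/6$. The error term in Theorem~\ref{thm:six} cannot simply be omitted, since $\pi(3,2,6)=61/330>2/11$ by \cite{GKLPS}. We have not optimised it, and its true order of magnitude remains open.

\begin{thebibliography}{99}

\bibitem{BPSWZ} L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang and J.~Zeng, \emph{The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges}, arXiv:2610.03323.

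\bibitem{BES} W.~G. Brown, P.~Erd\H{o}s and V.~T. S\'os, \emph{Some extremal problems on $r$-graphs}, New Directions in the Theory of Graphs, Academic Press, 1973, 53--63.

\bibitem{CHL} Chao, Huang and Liu, preprint (2026), as cited in \cite{BPSWZ}.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{G} S.~Glock, \emph{Triple systems with no three triples spanning at most five points}, Bull. Lond. Math. Soc. \textbf{51} (2019), 230--236.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko, \emph{On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os}, Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 173--186.

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s, and S\'os for $k=5,6,7$}, Canad. J. Math. (2025), arXiv:2403.04474.

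\bibitem{LS} S.~Letzter and A.~Sgueglia, \emph{On a problem of Brown, Erd\H{o}s and S\'os}, arXiv:2312.03856.

\bibitem{PS} O.~Pikhurko and S.~Sun, \emph{On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem}, arXiv:2506.01739.

\bibitem{R} V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. \textbf{6} (1985), 69--78.

\bibitem{S} C.~Shangguan, \emph{Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity}, SIAM J. Discrete Math. \textbf{37} (2023).

\bibitem{ST} C.~Shangguan and I.~Tamo, \emph{Degenerate Tur\'an densities of sparse hypergraphs}, J. Combin. Theory Ser. A \textbf{173} (2020), arXiv:1907.04930.

\bibitem{WZ} Y.~Wang and J.~Zeng, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$}, arXiv:2603.19345.

\end{thebibliography}
\end{document}
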